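\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}
\newtheorem{ex}[thry]{Example}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Aff{\mathrm{Aff}}
\def\Aut{\mathrm{Aut}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\Tors{\mathrm{Tors}}
\def\diag{\mathrm{diag}}

\begin{document}

\title[Inoue manifolds and their holomorphic connections]{On the classification of Inoue manifolds and of their holomorphic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
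Khaled and Teleman showed that an Inoue surface has only one holomorphic connection, deduced that biholomorphisms between Inoue surfaces are affine, and classified these surfaces. We treat the same questions in all dimensions, for a class of compact quotients of $H^s\times\C^t$ containing the Inoue surfaces of the three types, the Oeljeklaus--Toma manifolds and the Miebach--Oeljeklaus manifolds. We prove that:
\begin{enumerate}
\item The holomorphic connection is unique if the dimension is at most $11$, if $t\le 8$, if $s=1$, or if $t<2s$.
\item The first three bounds are optimal. Oeljeklaus--Toma manifolds with infinitely many complex affine structures exist for $(s,t)=(3,9)$, for every $s\geq2$, and in every sufficiently large dimension.
\item Biholomorphisms are nevertheless affine in all dimensions. This gives classification theorems, in particular a complete set of invariants for Oeljeklaus--Toma manifolds.
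\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The surfaces discovered by Inoue \cite{In} are compact quotients of $H\times\C$, where $H$ is the upper half-plane, by groups of affine maps. They come in three types, and each carries the connection induced by the trivial connection $\nabla_0$ of $\C^2$. This \emph{standard connection} is known to be
\begin{itemize}
\item[-] the only flat torsion free holomorphic connection, i.e.\ the only complex affine structure (Klingler \cite{Kl});
\item[-] the only torsion free holomorphic connection (Dumitrescu \cite{Du});
\item[-] the only holomorphic connection (Khaled--Teleman \cite{KT}).
\end{itemize}
Connections are always taken on the tangent bundle. From their uniqueness theorem, Khaled and Teleman deduce that biholomorphic Inoue surfaces have affinely conjugate groups, and they list the conjugacy classes. Petcu \cite{Pe} has since given an arithmetic treatment of types II and III and of their automorphisms.

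The construction of type I was extended to higher dimensions by Oeljeklaus and Toma \cite{OT}, and that of type II by Miebach and Oeljeklaus \cite{MO}. In section \ref{constr} we define a class of compact quotients $X=U/\Gamma$ of $U=H^s\times\C^t$, which we call \emph{Inoue manifolds}. It consists of two families. Those of \emph{type I} are the Oeljeklaus--Toma (OT) manifolds, built on an arbitrary lattice in a number field of degree $s+2t$. Those of \emph{Heisenberg type} include the Inoue surfaces of types II and III and the manifolds of \cite{MO}.

Biswas and Dumitrescu \cite{BD} proved that holomorphic geometric structures of affine type on OT manifolds, in particular holomorphic connections, are locally homogeneous. This leaves open whether there is any connection besides the standard one. Our main result says that the uniqueness theorem of \cite{KT} holds up to dimension $11$ and fails in dimension $12$.

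\begin{thA}
{\rm(1)} The standard connection is the only holomorphic connection of an Inoue manifold $X=(H^s\times\C^t)/\Gamma$ in each of the following cases:
\begin{enumerate}[\quad\rm(a)]
\item $\dim X\le 11$;
\item $t\le 8$;
\item $s=1$;
\item $t<2s$;
\item $s+2t$ is at most $20$, or equal to $22$, or a prime power;
\item $X$ is of Heisenberg type.
\end{enumerate}
{\rm(2)} There are OT manifolds with a one-parameter family of complex affine structures
\begin{enumerate}[\quad\rm(a)]
\item of dimension $12$, with $(s,t)=(3,9)$ and field $\Q(\sqrt[7]2,\cos\frac{2\pi}7)$ of degree $21$;
\item of dimension $13$, with $(s,t)=(2,11)$;
\item with any prescribed first Betti number $s\ge2$;
\item of any prescribed dimension $\geq 289$.
\end{enumerate}
\end{thA}

Thus the bounds in (1a), (1b), (1c) and the bound $20$ in (1e) are optimal. They remain optimal if one only asks for uniqueness in the sense of Klingler or of Dumitrescu.

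A second connection exists exactly when three of the embeddings used to construct $X$ satisfy $\sigma_i\sigma_j=\sigma_l$ on the chosen group of units. Relations of this kind between conjugates of an algebraic number are a classical subject, usually studied through representations of the Galois group \cite{DS}, \cite{Gi}, \cite{DJ}, \cite{BDJ}. Here there is an additional constraint: compactness of $X$ forces the real embeddings to be multiplicatively independent. The core of the proof, Theorem \ref{orbit} in the appendix, shows how severely this restricts the relation. It uses neither a computer nor tables of transitive groups.

Because of Theorem A(2), the classification cannot rest on uniqueness of the connection alone. The affine rigidity theorem of \cite{KT} still holds without any restriction.

\begin{thB}
Every biholomorphism between Inoue manifolds lifts to an affine map. Two Inoue manifolds are biholomorphic if and only if they have the same universal cover $U=H^s\times\C^t$ and their groups are conjugate in the group $\Aff(U)$ of affine automorphisms of $U$. They then have the same type.
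\end{thB}

For type I we deduce that the complex structure determines, and is determined by, the number field, the choice of embeddings, the group of units and the narrow class of the lattice (Theorem \ref{classI}). The closest earlier results concern OT manifolds of simple type built on the ring of integers: Braunling and Vuletescu \cite{BV} computed their automorphisms, and Kanda \cite{Ka} determined their dependence on the embeddings. Our proof of affineness for type I is the argument of \cite{BV}. For Heisenberg type, once the discrete invariants are fixed, the biholomorphism classes are the orbits of an affine action on a finite union of tori $(\C^*)^m$ (Theorem \ref{classH}).

Three points are not settled here. The best constant that could replace $2$ in Theorem A(1d) lies between $2$ and $3$. We do not list all dimensions between $14$ and $288$ in which uniqueness fails. Finally, we do not enumerate the orbits in Theorem \ref{classH}, as \cite{KT} does for surfaces.

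\section{The construction of Inoue manifolds}\label{constr}

Let $s,t\ge1$ and $U=H^s\times\C^t$, with coordinates $p=(w,z)$. Products of vectors are taken componentwise. An affine automorphism of $U$ permutes the subspaces $\{w\}\times\C^t$, so it induces an affine automorphism of $H^s$. Hence the elements of $\Aff(U)$ are the maps
\begin{equation}\label{aff}
(w,z)\mapsto\big(P(\mu w+a),\,Az+Bw+\zeta\big),
\end{equation}
where $P$ is a permutation matrix, $\mu\in\R_{>0}^s$, $a\in\R^s$, $A\in\GL(t,\C)$, $B$ is a complex $t\times s$ matrix and $\zeta\in\C^t$.

\subsection{Inoue manifolds of type I}

\begin{dt}
A \emph{type I datum} $(K,\Phi,E,M)$ consists of:
\begin{enumerate}
\item a number field $K$ with $s\geq1$ real and $t\geq 1$ complex places;
\item a set $\Phi=\{\sigma_1,\dots,\sigma_{s+t}\}$ formed by the real embeddings $\sigma_1,\dots,\sigma_s$ and one embedding from each conjugate non-real pair;
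\item an \emph{admissible} group $E$, i.e.\ a group of totally positive units of $\mathcal O_K$ mapped by $(\log\sigma_1,\dots,\log\sigma_s)$ isomorphically onto a lattice of $\R^s$;
\item an $E$-stable $\Z$-lattice $M\subset K$ of rank $s+2t$.
\end{enumerate}
Put $\sigma=(\sigma_1,\dots,\sigma_{s+t})$ and $\Gamma=\{p\mapsto\sigma(e)p+\sigma(m)\mid e\in E,\ m\in M\}$. The associated \emph{Inoue manifold of type I} is $X(K,\Phi,E,M)=U/\Gamma$.
\end{dt}

For $M=\mathcal O_K$ these are the manifolds of \cite{OT}. For $s=t=1$ they are the Inoue surfaces of type I. The datum is \emph{of simple type} if $\Q(E)=K$.

\subsection{Inoue manifolds of Heisenberg type}

Let $t=s$, and let $\mathcal S$ be the group of maps
\begin{equation}\label{S}
(w,z)\mapsto(\mu w+a,\ \varepsilon z+bw+\zeta)
\end{equation}
with $\mu\in\R^s_{>0}$, $\varepsilon\in\{\pm1\}^s$, $a,b\in\R^s$, $\zeta\in\C^s$. The subgroup $\mathcal N$ defined by $\mu=\varepsilon=1$, $\zeta\in\R^s$ is a product of $s$ real Heisenberg groups. It acts simply transitively on each level set $\{\Im w=y\}$. Let $\mathcal T\simeq\C^s$ be the group of translations in $z$.

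\begin{dt}
A subgroup $\Gamma\subset\mathcal S$, and the quotient $U/\Gamma$, are \emph{of Heisenberg type} if $\mu(\Gamma)$ is a lattice in $\R_{>0}^s$ and $\ker(\mu|_\Gamma)$ is a lattice in $\mathcal N$.
\end{dt}

The groups defining the Inoue surfaces of types II and III are of this form with $s=1$. The manifolds of \cite{MO} correspond to $\varepsilon=1$ and real $\zeta$.

\begin{re}\label{common}
For both types, $\Gamma$ acts on $w$ by $w\mapsto\mu w+a$. Put $\Lambda=\ker(\mu|_\Gamma)$.
\begin{enumerate}
\item The action of $\Lambda$ on each level set of $\Im w$, and that of $\Gamma/\Lambda$ on the set $\R^s_{>0}$ of levels, are free, proper and cocompact. So $U/\Gamma$ is a compact complex manifold.
\item There is $\gamma_0\in\Gamma$ with $\mu_j(\gamma_0)<1$ for all $j$. For Heisenberg type we take $\gamma_0$ to be a square, so that $\varepsilon(\gamma_0)=1$. The group $a(\Lambda)$ spans $\R^s$ and is stable under the contraction $\mu(\gamma_0)$, so it is dense in $\R^s$.
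\item For Heisenberg type, $\Delta=\Gamma\cap\mathcal T$ is a lattice in the centre $\R^s$ of $\mathcal N$, and $(a,b)$ identifies $L=\Lambda/\Delta$ with a lattice of $\R^{2s}$ \cite[Chapter II]{Ra}. Conjugation by $\gamma_0$ acts on $L$ by $(a,b)\mapsto(\mu a,\mu^{-1}b)$ with $\mu=\mu(\gamma_0)$, so it does not have the eigenvalue $1$.
\end{enumerate}
\end{re}

\section{Fundamental properties of Inoue manifolds}

\subsection{Holomorphic tensors}

For OT manifolds the next lemma is \cite[Lemma 2.4]{OT}, and the proposition after it is implicit in \cite{BD}.

\begin{lm}\label{liouville}
Every $\Lambda$-invariant holomorphic function on $U$ is constant.
\end{lm}
\begin{proof}
Such a function is bounded on each level set of $\Im w$, so it is independent of $z$ by Liouville's theorem. Since $a(\Lambda)$ is dense, it is then invariant under all real translations of $w$.
\end{proof}

\begin{pr}\label{tensors}
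Every holomorphic tensor on an Inoue manifold lifts to a tensor on $U$ with constant coefficients.
\end{pr}
\begin{proof}
The lift is a holomorphic map $T$ from $U$ to a tensor space $Y$, with $T(\gamma p)=d\gamma\cdot T(p)$ for $\gamma\in\Gamma$. For type I, $\Lambda$ consists of translations and Lemma \ref{liouville} applies.

For Heisenberg type, let $R_j$ be the endomorphism sending $\partial_{w_j}$ to $\partial_{z_j}$ and the other basis vectors to $0$. For $\lambda\in\Lambda$ we have $d\lambda=\exp(\sum b_jR_j)$. The $R_j$ induce commuting nilpotent operators on $Y$. Choose a basis of $Y$ in which these are strictly lower triangular, and assume that the components $T_1,\dots,T_{i-1}$ are constant. Then
$$T_i(\lambda p)-T_i(p)=q(b(\lambda))\qquad(\lambda\in\Lambda)$$
for a polynomial $q$ with $q(0)=0$. The derivatives $\partial T_i/\partial z_j$ are $\Lambda$-invariant, hence constant, and they vanish because $T_i$ is $\Delta$-periodic. The derivatives $\partial T_i/\partial w_j$ are now $\Lambda$-invariant too, so they are constants $k_j$. We get $\sum k_ja_j=q(b)$ for all $(a,b)\in L$. A lattice is Zariski dense, so all $k_j$ vanish and $T_i$ is constant.
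\end{proof}

\subsection{Holomorphic connections}

By Proposition \ref{tensors}, the holomorphic connections of $U/\Gamma$ are the connections $\nabla_0+A$, where $A$ is a constant $\Gamma$-invariant section of $T^*_U\otimes T^*_U\otimes T_U$.

\begin{thry}\label{uniqH}
An Inoue manifold of Heisenberg type has a unique holomorphic connection.
\end{thry}
\begin{proof}
By Zariski density of $L$, the tensor $A$ is fixed by $\exp(\sum b_jR_j)$ for all $b$. So it is killed by $R=\sum R_j$, and it is fixed by $\diag(\mu(\gamma),1)$ whenever $\varepsilon(\gamma)=1$. These $\mu(\gamma)$ form a lattice of $\R_{>0}^s$, which is Zariski dense. Hence $A$ is killed by the projection $\pi:(w,z)\mapsto(w,0)$, acting as an element of $\mathfrak{gl}(2s,\C)$.

The identity matrix, as an element of this Lie algebra, acts on $A$ by $-1$. So $h=\mathrm{id}-2\pi$ satisfies $h\cdot A=-A$. Now $(h,R,{}^{\rm t}\!R)$ is an $\mathfrak{sl}_2$-triple. In a finite dimensional representation, a non-zero weight vector killed by $R$ has non-negative weight. Therefore $A=0$.
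\end{proof}

\begin{dt}
A \emph{resonance} of a type I datum is a triple $(i,j,l)$ in $\{1,\dots,s+t\}^3$ such that $\sigma_i(e)\sigma_j(e)=\sigma_l(e)$ for all $e\in E$.
\end{dt}

\begin{pr}\label{connI}
The holomorphic connections of $X(K,\Phi,E,M)$ form an affine space whose dimension is the number of resonances. If there is a resonance, this manifold has a one-parameter family of complex affine structures.
\end{pr}
\begin{proof}
The tensors $dp_i\otimes dp_j\otimes\partial_{p_l}$ form a basis of eigenvectors for $E$, and the invariant ones correspond to resonances. This proves the first claim.

The indices of a resonance are pairwise distinct. Indeed, $l\in\{i,j\}$ would force $E=1$. If $i=j$, the set of conjugates of any $e\in E$ would be stable under squaring, so $e$ would be a root of unity. Thus
$$A=(dp_i\otimes dp_j+dp_j\otimes dp_i)\otimes\partial_{p_l}$$
is symmetric and satisfies $A(u,A(v,\cdot))=0$ for all $u,v$. So $\nabla_0+\tau A$ is torsion free and flat for every $\tau\in\C$.
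\end{proof}

\subsection{The uniqueness theorem}

We now linearise the resonance condition.

\begin{dt}\label{resorb}
Let $V$ be a finite dimensional $\Q$-vector space, $G\subset\GL(V)$ a finite group and $c\in G$ an element with $c^2=1$. An orbit $\Omega$ of $G$ spanning $V$ is \emph{resonant} if
\begin{enumerate}[\rm(i)]
\item the set $F$ of points of $\Omega$ fixed by $c$ is non-empty and linearly independent;
\item $x+y=z$ for some $x,y,z\in\Omega$.
\end{enumerate}
Its \emph{signature} $(s,t)$ is given by $|F|=s$, $|\Omega|=s+2t$.
\end{dt}

\begin{lm}\label{reduce}
A type I datum of signature $(s,t)$ with a resonance gives a resonant orbit of signature $(s,t_0)$, where $s+2t_0$ divides $s+2t$.
\end{lm}
\begin{proof}
Let $N\subset\C$ be the Galois closure of $K$. Each embedding $\tau$ of $K$ defines by restriction an element $[\tau]\in\Hom(E,N^*)\otimes\Q$. These elements form an orbit $\Omega$ of $\Gal(N/\Q)$. Let $V$ be its span, $G$ the image of the Galois group in $\GL(V)$, and $c$ the image of complex conjugation. A resonance gives (ii).

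The fibres of $\tau\mapsto[\tau]$ have a common cardinality $m$. Applying $\log|\cdot|$ and using admissibility, we see that $[\sigma_1],\dots,[\sigma_s]$ are linearly independent, in particular distinct. So complex conjugation has exactly one fixed point on the fibre of $[\sigma_1]$, and $m$ is odd. Every fibre stable under conjugation therefore contains a real embedding. Thus $F=\{[\sigma_1],\dots,[\sigma_s]\}$ and $|\Omega|=(s+2t)/m$.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
By Theorem \ref{uniqH} and Proposition \ref{connI}, a manifold with two connections is of type I and has a resonance. Lemma \ref{reduce} and Theorem \ref{orbit}, proved in the appendix, show that $s\ge2$, $t\ge2s$, and that $n=s+2t$ is at least $21$, different from $22$, and not a prime power. It follows that $t\ge 2n/5>8$ and $\dim X=(n+s)/2>11$.
\end{proof}

\subsection{Manifolds with several affine structures}

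\begin{lm}\label{realise}
Let $K$ be a number field with $s,t\geq1$, let $\Sigma=\Hom(K,\C)$, and let $\mathcal R\subset\Sigma^3$ be non-empty and Galois stable. Put
$$\mathcal W=\{f:\Sigma\to\C\mid f(\tau)+f(\tau')=f(\tau'')\hbox{ for all }(\tau,\tau',\tau'')\in\mathcal R\}.$$
Suppose that every function on the set of real embeddings extends to an element of $\mathcal W$, and that some triple of $\mathcal R$ contains no pair of conjugate non-real embeddings. Then there is a type I datum $(K,\Phi,E,\mathcal O_K)$ with a resonance.
\end{lm}
\begin{proof}
Let $N$ be the Galois closure of $K$, and consider the homomorphism
$$\delta:\mathcal O_K^*\to(\mathcal O_N^*)^{\mathcal R},\qquad u\mapsto\big(\tau(u)\tau'(u)\tau''(u)^{-1}\big)_{(\tau,\tau',\tau'')\in\mathcal R}.$$
By Dirichlet's unit theorem, $u\mapsto(\log|\tau(u)|)_\tau$ identifies $\mathcal O_K^*\otimes\R$ with the space of real, conjugation invariant functions on $\Sigma$ with sum zero. The analogous map for $N$ is injective on $\mathcal O_N^*\otimes\R$. Since $\mathcal R$ is Galois stable, $\ker(\delta)\otimes\R=\ker(\delta\otimes\R)$ corresponds to those functions which belong to $\mathcal W$.

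Every $f\in\mathcal W$ has sum zero, as one sees by adding the Galois translates of one relation. Moreover $\mathcal W$ is stable under taking real parts and under composing with $\tau\mapsto\bar\tau$. By hypothesis, $\ker(\delta)\otimes\R$ therefore maps onto $\R^s$ under restriction to the real embeddings. Choose $s$ elements of $\ker\delta$ with independent images. Their squares generate an admissible group $E$. Finally choose $\Phi$ containing the given triple.
\end{proof}

Together with Proposition \ref{connI}, the next three examples prove Theorem A(2). Recall that an OT manifold has $b_1=s$ \cite{OT}.

\begin{ex}\label{ex3} \emph{The case $s\ge3$.} Put $m=2^s-1$. The $2s$ residues $\pm2^i$, $i\in\Z/s$, are distinct modulo $m$ and form a group $B\simeq\Z/2\times\Z/s$. Let $G=\Z/m\rtimes B$ be the group of maps $a\mapsto\pm2^ja+b$ of $\Z/m$. (Affine groups are also used in \cite{Gi} to produce relations $x+y=z$.)

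There is a Galois extension $N/\Q$ with group $G$ whose complex conjugation is $a\mapsto-a$. For $s=3$, take the splitting field of $X^7-2$. In general, take a totally real cyclic field $k$ of degree $s$ and identify $\Gal(k(\sqrt{-1})/\Q)$ with $B$, conjugation corresponding to $-1$. Every finite split embedding problem over $\Q$ with abelian kernel has a surjective solution \cite[\S16.4]{FJ}, and this gives $N$. Its complex conjugation has the form $a\mapsto -a+b$, which is conjugate in $G$ to $a\mapsto-a$ because $m$ is odd.

Let $K=N\cap\R$. Then $\Sigma=\Z/m\times\Z/s$, with the action $(a,i)\mapsto(\pm2^ja+b,i+j)$. The real embeddings are the $s$ points $(0,i)$. The triples
$$\big((a+2^i,i),\ (a-2^i,i),\ (a,i+1)\big)$$
form a $G$-stable set. For any function $\psi:\Z/m\to\C$, the function
$$f(a,i)=\psi(a+2^i)-\psi(a-2^i)$$
belongs to $\mathcal W$, and its values $f(0,i)$ can be prescribed arbitrarily. The triple $((2,0),(0,0),(1,1))$ contains no conjugate pair. So Lemma \ref{realise} applies. For $s=3$ we obtain $K=\Q(\sqrt[7]2,\cos\frac{2\pi}7)$, of signature $(3,9)$.
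\end{ex}

\begin{ex}\label{ex2} \emph{The case $s=2$.} The polynomial $X^3-3X-10$ is irreducible, with discriminant $-2\cdot36^2$. Denote its roots by $\beta_a$, $a\in\Z/3$, with $\beta_0$ real, and put $\omega=e^{\pi i/4}$. The field $K=\Q(\sqrt[8]2,\beta_0)$ has degree $24$. Its embeddings are
$$(\sqrt[8]2,\beta_0)\mapsto(\omega^a\sqrt[8]2,\beta_a),\qquad a\in\Z/24.$$
Conjugation acts by $a\mapsto-a$, so the real embeddings are $0$ and $12$.

A Galois automorphism acts affinely modulo $8$ and modulo $3$, hence by $a\mapsto ua+b$. Its action on $\sqrt{-2}=\omega+\omega^3$ shows that $u\equiv1\bmod 3$ if and only if $u\equiv1,3\bmod8$. Its action on $\sqrt2=\omega+\omega^{-1}$ shows that $b$ is even if and only if $u\equiv\pm1\bmod8$. So either $u=\pm1$ and $b$ is even, or $u=\pm5$ and $b$ is odd. Since $5^2\equiv1\bmod 24$, the triples
$$(a\pm1,a\mp1,a)\ \ (a\hbox{ even}),\qquad(a\pm5,a\mp5,a)\ \ (a\hbox{ odd})$$
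form a Galois stable set. The space $\mathcal W$ contains
$$f_1(a)=e^{\pi ia/3},\qquad f_2(a)=\begin{cases}2\cos\frac\pi{12}\;e^{\pi ia/12}&(a\hbox{ even}),\\ e^{\pi ia/12}&(a\hbox{ odd}),\end{cases}$$
because $2\cos\frac\pi3=2\cos\frac{5\pi}3=4\cos\frac\pi{12}\cos\frac{5\pi}{12}=1$. On $\{0,12\}$ these functions are proportional to $(1,1)$ and $(1,-1)$. The triple $(3,1,2)$ contains no conjugate pair. So Lemma \ref{realise} applies, with signature $(2,11)$. By Theorem A(1e), $t=11$ is the smallest possible value for $s=2$.
\end{ex}

\begin{ex} \emph{Large dimensions.} Let $(K,\mathcal R)$ satisfy the hypotheses of Lemma \ref{realise}. Choose a field $K_1$ with $j\ge1$ real and $i\ge0$ complex places, defined by a polynomial which is Eisenstein at a prime unramified in $K$. Then $K\otimes K_1$ is a field. Its set of embeddings is $\Sigma\times\Hom(K_1,\C)$, and the copies of $\mathcal R$ in the sets $\Sigma\times\{\tau\}$ again satisfy the hypotheses of the lemma.

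Example \ref{ex2} thus gives every dimension $13j+24i$, in particular every dimension $\ge13+12\cdot23=289$. Example \ref{ex3} gives the signatures $(3j,9j)$, so the constant $2$ in Theorem A(1d) cannot be replaced by a number larger than $3$.
\end{ex}

\section{The classification of Inoue manifolds}

\begin{proof}[Proof of Theorem B]
Let $f:U/\Gamma\to U'/\Gamma'$ be a biholomorphism and $\tilde f$ a lift, so that $\tilde f\Gamma\tilde f^{-1}=\Gamma'$. If one of the manifolds is of Heisenberg type, we argue as in \cite{KT}: by Theorem \ref{uniqH}, $f$ preserves the standard connections, so $\tilde f$ is affine.

Suppose that both are of type I. Since $(e-1)M$ has finite index in $M$ for $e\ne1$, and $E$ is free abelian, $\Lambda$ is the kernel of $\Gamma\to H_1(\Gamma,\Q)$. So $\tilde f$ conjugates the translations of $\Lambda$ to translations. Its Jacobian matrix is then $\Lambda$-invariant, hence constant by Lemma \ref{liouville}.

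The integer $t$ is the largest dimension of a complex affine subspace of $U$, so $U=U'$ and $\tilde f\in\Aff(U)$. By (\ref{aff}), conjugation by $\tilde f$ permutes the components of $\mu$, so it maps $\Lambda$ onto $\Lambda'$. This group is abelian exactly for type I, so the types agree. Conversely, conjugate groups have biholomorphic quotients.
\end{proof}

\begin{re}
It matters that both groups are of the form given in section \ref{constr}. In the examples above there is a resonance $(i,j,l)$ with $l>s$. The automorphism $\Psi$ of $U$ which replaces $p_l$ by $p_l+p_ip_j$ commutes with $\sigma(E)$ and conjugates translations to affine maps. So $\Psi\Gamma\Psi^{-1}\subset\Aff(U)$ defines the same complex manifold as $\Gamma$. It is not affinely conjugate to $\Gamma$, because some of its elements have non-diagonalisable linear part.
\end{re}

\subsection{The classification of Inoue manifolds of type I}

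\begin{thry}\label{classI}
The manifolds $X(K,\Phi,E,M)$ and $X(K',\Phi',E',M')$ are biholomorphic if and only if there are a field isomorphism $\varphi:K\to K'$ and a totally positive $\lambda\in K'$ such that
$$\Phi'\circ\varphi=\Phi,\qquad E'=\varphi(E),\qquad M'=\lambda\varphi(M).$$
\end{thry}
\begin{proof}
Given $\varphi$ and $\lambda$, a permutation of the coordinates followed by multiplication by $\sigma'(\lambda)$ conjugates $\Gamma$ to $\Gamma'$.

Conversely, by Theorem B some element of $\Aff(U)$ conjugates $\Gamma$ to $\Gamma'$ and $\Lambda$ to $\Lambda'$. Its linear part $D$ maps $\sigma(M)$ onto $\sigma'(M')$. So $D\circ\sigma=\sigma'\circ g$ for a $\Q$-linear bijection $g:K\to K'$ with $g(M)=M'$. By (\ref{aff}), there are a permutation $\pi$ and numbers $\mu_j>0$ with $\sigma'_j\circ g=\mu_j\sigma_{\pi(j)}$ for $j\le s$.

Put $\lambda=g(1)$ and $\varphi=\lambda^{-1}g$. Then $\sigma'_j(\lambda)=\mu_j$ and $\sigma'_j\circ\varphi=\sigma_{\pi(j)}$ for $j\le s$. So $\lambda$ is totally positive and $\varphi$ is a field isomorphism. For $e\in E$, the map $D\,\diag(\sigma(e))D^{-1}$ acts on $\sigma'(K')$ as multiplication by $\varphi(e)$, so $\varphi(E)=E'$. Finally let $\tau\in\Phi'$. As $D$ is $\C$-linear, the embedding $\tau\circ\varphi=\tau(\lambda)^{-1}\,\tau\circ g$ is a linear combination of elements of $\Phi$. By linear independence of characters it belongs to $\Phi$.
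\end{proof}

\begin{co}
Fix $K$ and $E$. Let $\mathcal P$ be the set of the $2^t$ choices of $\Phi$, let $\mathcal C$ be the set of $E$-stable lattices modulo totally positive scalars, and let $\Aut(K,E)$ be the group of automorphisms of $K$ preserving $E$. The biholomorphism classes of manifolds $X(K,\Phi,E,M)$ correspond bijectively to $(\mathcal P\times\mathcal C)/\Aut(K,E)$. This set is finite if and only if $\Q(E)=K$.
\end{co}
\begin{proof}
Only the last claim needs proof. If $\Q(E)=K$, then $\Z[E]$ is an order. It is contained in finitely many orders, and each is the multiplier ring of finitely many lattices up to scalars \cite[Chapter 2, \S6]{BS}. Totally positive scalars have finite index in $K^*$, so $\mathcal C$ is finite.

Otherwise $\mathcal O_K/\Z[E]$ is infinite. The $E$-stable lattice $\Z[E]+m\mathcal O_K$ is its own multiplier ring and has index at least $m$ in $\mathcal O_K$. The index of the multiplier ring is unchanged by scalars and automorphisms, so there are infinitely many classes.
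\end{proof}

For $s=t=1$ the field has no non-trivial automorphism, and we recover the count of \cite{KT}: twice the number of ideal classes of $\Z[E]$.

\subsection{The classification of Inoue manifolds of Heisenberg type}

Let $\mathcal A$ be the group generated by the maps (\ref{S}), with $\varepsilon$ now arbitrary in $(\R^*)^s$, and by the simultaneous permutations of the coordinates of $w$ and $z$. It normalises $\mathcal S$, $\mathcal N$ and $\mathcal T$. For $\Gamma$ of Heisenberg type, let $\bar\Gamma$ be its image in $\mathcal S/\mathcal T$. This group acts on $\mathcal T=\C^s$ and on $\Delta=\Gamma\cap\mathcal T$ through $\varepsilon$.

\begin{thry}\label{classH}
\begin{enumerate}
\item Two manifolds of Heisenberg type are biholomorphic if and only if their groups are conjugate under $\mathcal A$. In particular the $\mathcal A$-conjugacy class of $(\bar\Gamma,\Delta)$ is a biholomorphism invariant.
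\item Fix $\Gamma$, and let $W$ be the stabiliser of $(\bar\Gamma,\Delta)$ in $\mathcal A$. The biholomorphism classes with the same invariant as $U/\Gamma$ correspond bijectively to the orbits of a natural affine action of $W$ on $H^1(\bar\Gamma,\C^s/\Delta)$.
\item If $e$ is the number of indices $j$ such that $\varepsilon_j$ is trivial on $\Gamma$, there is an exact sequence, with finite last term,
$$0\to(\C^*)^{se}\to H^1(\bar\Gamma,\C^s/\Delta)\to\Tors\, H^2(\bar\Gamma,\Delta)\to0.$$
\end{enumerate}
\end{thry}
\begin{proof}
(1) By Theorem B it suffices to show that any $\theta\in\Aff(U)$ with $\theta\Gamma\theta^{-1}=\Gamma'$ belongs to $\mathcal A$. Composing with an element of $\mathcal A$, we may assume $\theta(w,z)=(w,Az+Bw)$. If $\gamma$ is given by (\ref{S}) with $\varepsilon=1$, the second component of $\theta\gamma\theta^{-1}$ is
$$z+\big(A\,\diag(b)+B\,\diag(\mu-1)\big)w+A\zeta+Ba.$$
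For $\gamma\in\Lambda$ the conjugate lies in $\mathcal N$. As $L$ spans $\R^{2s}$, it follows that $A$ is real and diagonal, and then that $B$ is real. Taking $\gamma=\gamma_0$ shows that $B$ is diagonal. So $\theta\in\mathcal A$.

(2) The subgroups of $\mathcal S$ with image $\bar\Gamma$ which meet $\mathcal T$ in $\Delta$ correspond to the complements of $\mathcal T/\Delta$ in
$$\mathcal T\Gamma/\Delta=(\mathcal T/\Delta)\rtimes\bar\Gamma.$$
They are therefore parametrised by $1$-cocycles, and their $\mathcal T$-conjugacy classes by $H^1(\bar\Gamma,\C^s/\Delta)$.

The imaginary part of a cocycle restricts to a $\gamma_0$-invariant homomorphism $L\to\R^s$, which vanishes by Remark \ref{common}(3). So all these subgroups are of Heisenberg type. An element $\theta\in W$ acts on cocycles by the natural automorphism, followed by translation by the cocycle of $\theta\Gamma\theta^{-1}$. The claim now follows from (1).

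(3) The group $\bar\Gamma$ is polycyclic and $\C^s=\Delta\otimes\C$. So $H^i(\bar\Gamma,\Delta)$ is finitely generated and $H^i(\bar\Gamma,\C^s)=H^i(\bar\Gamma,\Delta)\otimes\C$. By the long exact cohomology sequence, it remains to show that $\dim H^1(\bar\Gamma,\C^s)=se$. As in (2), cocycles with values in $\C^s$ vanish on $L$, so they come from $\bar\Gamma/L\simeq\Z^s$. The first cohomology of $\Z^s$ with values in a character has dimension $s$ if the character is trivial, and $0$ otherwise.
\end{proof}

For surfaces, the invariant in (1) amounts to the similarity class and the integer $r$ of \cite{KT}. Type II has $e=1$ and type III has $e=0$.

\section{Appendix: Resonant orbits}

\begin{thry}\label{orbit}
Let $\Omega$ be a resonant orbit of signature $(s,t)$, and put $n=s+2t$. Then:
\begin{enumerate}
\item $s\ge2$;
\item $t\ge2s$;
\item $n$ is not a prime power, $n\neq 22$, and $n\ge21$.
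\end{enumerate}
\end{thry}

We need two lemmas. Reduction modulo $p$, and a graph similar to the one below, are used in \cite{BDJ} for the relation $x+y+z=0$. The second lemma rests on the standard trace identity for tight frames.

\begin{lm}\label{modp}
Let $\Omega\ne\{0\}$ be an orbit of a finite group in a $\Q$-vector space, satisfying condition {\rm(ii)} of Definition \ref{resorb}. For every $p$-subgroup $P$ there is a non-zero $P$-invariant function $h:\Omega\to\F_p$ such that $h(x)+h(y)=h(z)$ whenever $x+y=z$. In particular $|\Omega|$ is neither $1$ nor a prime power.
\end{lm}
\begin{proof}
Let $\Z\Omega$ be the lattice generated by $\Omega$. The $p$-group $P$ fixes a non-zero vector $h$ of the non-zero $\F_p$-space $\Hom(\Z\Omega,\F_p)$. If $|\Omega|$ were a power of $p$, a Sylow $p$-subgroup would be transitive. Then $h$ would be constant on $\Omega$ with $2h=h$, which is absurd.
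\end{proof}

From now on $\Omega$ is resonant, $d=\dim V$, and the points of $F$ are called \emph{real}. We have
\begin{equation}\label{asym}
\Omega\cap(-\Omega)=\emptyset,\qquad\sum_{x\in\Omega}x=0.
\end{equation}
Indeed, two orbits which meet are equal, and $\Omega=-\Omega$ would give $F=-F$. For the second formula, averaging $x+y=z$ over $G$ shows that the barycentre $v$ of $\Omega$ satisfies $2v=v$.

If $x+y=z$ in $\Omega$, we call $\{x,y,z\}$ a \emph{triangle}. We say that $x$, $y$ are \emph{summands} of $z$ and \emph{partners} of each other. Two points of a triangle are \emph{neighbours}. Let $k\ge1$ be the number of unordered decompositions $z=x+y$ of a point of $\Omega$. We will use the following facts.
\begin{enumerate}[(T1)]
\item A triangle has at most one real point. Otherwise all three would be real, contradicting the independence of $F$.
\item No element of $G$ exchanges a point $z$ with one of its summands $x$, since it would send $z-x\in\Omega$ to its opposite.
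\end{enumerate}

\begin{lm}\label{frame}
Put $\kappa=n/d$. There is a $G$-invariant inner product on $V\otimes\R$ for which the points of $\Omega$ are unit vectors and
\begin{equation}\label{tight}
\sum_{y\in\Omega}\langle v,y\rangle^2=\kappa|v|^2\quad\hbox{for all }v.
\end{equation}
Each $x\in\Omega$ has $6k$ neighbours. Its inner product is $-\frac12$ with its $2k$ partners and $\frac12$ with the other $4k$. Moreover $n>6k+1$ and
\begin{equation}\label{kappa}
\kappa\ge1+\frac{3k}2+\frac{(k+1)^2}{n-6k-1}.
\end{equation}
\end{lm}
\begin{proof}
Take the inner product dual to the form $f\mapsto\sum_{y}f(y)^2$ on $V^*\otimes\R$, and rescale it so that the points of $\Omega$ have norm $1$. Then (\ref{tight}) holds with some constant, which equals $n/d$ by taking traces.

A relation $x+y=z$ between unit vectors gives $\langle x,y\rangle=-\frac12$ and $\langle x,z\rangle=\langle y,z\rangle=\frac12$. Two points lie in at most one triangle: the third point is their sum if their inner product is $-\frac12$, and otherwise one of their two differences, only one of which can lie in $\Omega$. Each point is the sum in $k$ triangles and, by counting, a summand in $2k$ triangles. This gives the description of the neighbours.

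By (\ref{asym}), the inner products of $x$ with the remaining $n-6k-1$ points add up to $-(k+1)$. Now apply (\ref{tight}) to $v=x$ and use the Cauchy--Schwarz inequality.
\end{proof}

Three unit vectors with mutual inner products $-\frac12$ have sum zero. With (\ref{asym}), this gives a third fact.
\begin{enumerate}
\item[(T3)] If $x,y$ are partners, no point of $\Omega$ has inner product $-\frac12$ with both.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{orbit}(1)]
Suppose $s=1$, and let $x$ be a summand of $z$. Choose conjugates $c_x,c_z$ of $c$ whose unique fixed points in $\Omega$ are $x$ and $z$. Both invert $\rho=c_xc_z$, and both preserve the orbit $O=\langle\rho\rangle x$. Since $c_x$ has exactly one fixed point in $O$, the cardinality of $O$ is odd. So $c_z$ has a fixed point in $O$, which means that $z=\rho^mx$ for some $m$. The involution $\rho^mc_x$ exchanges $x$ and $z$, contradicting (T2).
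\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}(2)]
Suppose first that $k\ge2$. Let $\eta$ be the maximum of $0$ and of the numbers $\langle u,cu\rangle$, $u\notin F$. If $\langle u,cu\rangle>0$, then $cu$ is not a neighbour of $u$, by (T2). So (\ref{tight}) gives $\kappa\ge4+\eta^2$. On the other hand, summing (\ref{tight}) over an orthonormal basis of the fixed space of $c$, which has dimension at least $s$, gives
$$\kappa s\le\sum_{y\in\Omega}\Big|\frac{y+cy}2\Big|^2\le s+t(1+\eta).$$
Therefore $t\ge s(3+\eta^2)/(1+\eta)\ge2s$.

Suppose now that $k=1$. By (T1), the unique decomposition of a real point has the form $x+cx$ with $x$ non-real. This gives $2s$ distinct non-real points $x$ with $\langle x,cx\rangle=-\frac12$. Next consider the points $x=r+u$, where $r$ is real and $u$ is a partner of $r$. By (T1) and uniqueness of decompositions, these are $2s$ distinct non-real points. For such a point $x-cx=u-cu$, so $\langle x,cx\rangle=\langle u,cu\rangle$. Since $\langle r,cu\rangle=-\frac12$, (T3) shows that $\langle u,cu\rangle\ne-\frac12$. The two families are thus disjoint, and $2t\ge4s$.
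\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}(3)]
By Lemma \ref{modp}, $n$ is not a prime power. By Lemma \ref{frame}, $n\ge8$ and $d<2n/5$. If a prime $p$ divides $n$, then $G$ has an element of order $p$, so $d\ge p-1$. This excludes $n=10,14,22$. It remains to exclude $n=12,15,18,20$.

Take a resonant orbit with $n\le20$ minimal. The graph of neighbours is connected, because the component of a real point is a resonant orbit of its stabiliser.

We have $k=1$. For $n=12$ this follows from $n>6k+1$. In the other cases $k\ge2$ would give $\kappa>5$ by (\ref{kappa}), hence $d\le3$. But by Minkowski's theorem the order of a finite subgroup of $\GL(3,\Q)$ divides $48$, and $15,18,20$ do not.

An element of odd order fixing a point fixes its two summands and its two partners, hence all its neighbours. By connectedness it is trivial. So point stabilisers are $2$-groups, and they are non-trivial because $c\ne1$. In particular, for odd $p$, a Sylow $p$-subgroup acts freely on $\Omega$, and its order is the $p$-part of $n$.

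\medskip
\emph{The case $n=12$.} Formula (\ref{kappa}) gives $d\le3$. As $s\ge2$ and $c\ne1$, we have $d=3$ and $c$ is a reflection. Also $|G|\ge24$ and $-1\notin G$. So $G\times\{\pm1\}$ is the only crystallographic point group of order $48$, the symmetry group of a cube. Since $G$ contains a reflection and does not contain $-1$, it is the symmetry group of a tetrahedron. In suitable real coordinates, $G$ consists of the permutations combined with an even number of sign changes, and $c$ exchanges the first two coordinates.

A real point has the form $z=(a,a,b)$, and $ab\ne0$ because $-z\notin\Omega$. Write $z=x+cx$ with $x\in\Omega$. Then $x=(x_1,x_2,b/2)$ with $x_1+x_2=a$. The absolute values of the coordinates of $x$ are $|a|,|a|,|b|$ in some order. This forces $|b|=2|a|$ and $\{x_1,x_2\}=\{2a,-a\}$. The product of the coordinates is then $-a^2b$ for $x$ and $a^2b$ for $z$. This is impossible, as that product is $G$-invariant.

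\medskip
\emph{The case $n=15$.} The graph of partners is a union of cycles of a common length $\ell$, and $\ell\ne3$ by (T3). If $\ell=15$, then $G$ is a transitive subgroup of a dihedral group and has an element of order $15$. This needs $d\ge6$, whereas $d<6$.

So $\ell=5$. A Sylow $5$-subgroup $P$ preserves each of the three cycles, which are therefore its orbits. The summands of the points of an orbit $O$ all lie in one orbit $\pi(O)$. Every point is a summand, so $\pi$ is a permutation of the three orbits. The function $h$ of Lemma \ref{modp} satisfies $h(O)=2h(\pi(O))$. Hence $h(O)=2^jh(O)$ for some $j\in\{1,2,3\}$. Since $2^j\ne1$ in $\F_5$, we get $h=0$, a contradiction.

\medskip
\emph{The case $n=18$.} A Sylow $3$-subgroup $P$ has order $9$, so it is abelian, and it has two orbits $O_1,O_2$. Let $a_{ij}$ be the number of summands in $O_j$ of a point of $O_i$. All rows and columns of $(a_{ij})$ have sum $2$, and by Lemma \ref{modp} this matrix has the eigenvalue $1$ modulo $3$. This excludes $a_{11}=2$ and $a_{11}=1$. So both summands of any point lie in the other orbit.

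Write a point of $O_2$ as $x'=x+gx$ with $x\in O_1$, and then $x=y+g'y$ with $y=g''x'$, where $g,g',g''\in P$. The $P$-translates of $x$ span $V$, so
$$g''(1+g)(1+g')=1\quad\hbox{on }V.$$
The elements $g,g'$ are non-trivial, and by (T3) they do not have order $3$. So each generates $P$. Evaluating on a suitable eigenvector gives $|1+\omega|\,|1+\omega'|=1$ for two primitive ninth roots of unity. The possible values of $|1+\omega|$ are $2\cos\frac\pi9$ and $2\cos\frac{2\pi}9$, which lie strictly between $1$ and $2$, and $2\cos\frac{4\pi}9<\frac12$. No product of two of them equals $1$.

\medskip
\emph{The case $n=20$.} Here $|G|=5\cdot2^a\ge40$, so $G$ is solvable by Burnside's theorem. Let $Q$ be its largest normal $2$-subgroup. If $Q$ were trivial, the Fitting subgroup would have order $5$. As the Fitting subgroup of a solvable group contains its centraliser, we would get $|G|\le20$. So $Q\ne1$, and its orbits all have $2$ points or all have $4$ points.

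Suppose they have $2$ points. The sum of an orbit is non-zero by (\ref{asym}), so $V=V^Q\oplus V'$ with both summands non-zero and $G$-stable. Since $d\le7$, one of them has dimension at most $3$. The projection of $\Omega$ to it is a non-zero orbit satisfying (ii). Its cardinality divides both $20$ and $48$, contradicting Lemma \ref{modp}.

Suppose they have $4$ points. An element of order $5$ permutes the five orbits cyclically. Lemma \ref{modp}, applied to $Q$, gives a non-zero function $h:\Z/5\to\F_2$ and integers $0\le a,b\le4$ such that
$$h(i)+h(i+a)+h(i+b)=0\quad\hbox{for all }i.$$
The polynomial $1+T^a+T^b\in\F_2[T]$ has degree at most $4$ and has one or three terms. It is therefore prime to both irreducible factors $1+T$ and $1+T+T^2+T^3+T^4$ of $T^5-1$. So $h=0$, and this contradiction completes the proof.
\end{proof}

\end{document}
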